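\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{On spherical circle patterns and a chord integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie proved an existence and uniqueness theorem for circle patterns with spherical conical metrics, in which the intersection angles and the total geodesic curvatures of the circles are prescribed. We give a short proof by writing the potential of a bigon as an explicit integral over the chords issuing from one corner. Both the convexity of the potential and the lower bound that yields existence can be read off from the integrand.
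\end{abstract}

\maketitle

\section{Introduction}\label{sec_1}

Let $\Sigma$ be a closed surface with a metric of constant curvature, possibly with cone points. A circle pattern on $\Sigma$ is, roughly, a finite family $\cD$ of round disks which overlap in bigons and leave only finitely many points uncovered. It determines a weighted graph $\sG_\cD$ with
\begin{itemize}
\item a vertex at each uncovered point;
\item an edge $e$ through each bigon, weighted by the bigon's angle $\theta_e$;
\item a face $f$ for each disk $D_f$.
\end{itemize}
Precise definitions are in \S\ref{sec_2}.

Building on the variational method of Colin de Verdi\`ere \cite{CdV}, Bobenko and Springborn \cite{BS} showed that a hyperbolic circle pattern is determined by its weighted graph and the cone angles at the centers, and characterized these data by linear inequalities. In spherical geometry the cone angles do not determine the pattern. Nie found that the total geodesic curvatures $T(\pa D_f)$ of the circles do, and that they obey the same inequalities. For a set of faces $\sF'$, write $\sE(\sF')$ for the set of edges having a face of $\sF'$ on at least one side.

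\begin{theorem}[{\cite[Theorem 1]{Nie}}]\label{thm_main}
Let $\sG$ be the graph of a cellular decomposition of a closed surface $S$, with edge set $\sE$, face set $\sF$ and weights $\theta_e\in(0,\frac\pi2]$. For positive numbers $(T_f)_{f\in\sF}$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{item_a} Some spherical conical metric $\sigma$ on $S$ carries a circle pattern $\cD$ whose weighted graph is isotopic to $\sG$ and which has $T(\pa D_f)=T_f$ for every face $f$.
\item\label{item_b} Every nonempty $\sF'\subset\sF$ satisfies
\begin{equation}\label{eqn_condition}
\sum_{f\in\sF'}T_f<\sum_{e\in\sE(\sF')}2\theta_e .
\end{equation}
\end{enumerate}
When these hold, the pair $(\sigma,\cD)$ is unique up to isotopy.
\end{theorem}

Here $S$ need not be orientable, and $\sG$ may have loops, multiple edges, and edges with the same face on both sides. We assume $\sE\neq\emptyset$, since otherwise \ref{item_a} and \ref{item_b} both fail.

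Nie's proof minimizes a sum of potentials, one for each bigon, each defined as a primitive of a $1$-form. It shows by spherical trigonometry that the form is closed and then studies the Hessian. For properness, it determines the range of the gradient by degenerating a bigon, and invokes the existence of coherent angle systems, a network flow result from \cite{BS}. Ge, Hua and Zhou \cite{GHZ} outline a variant that obtains existence from invariance of domain and a closedness argument. More recently, Li, Hu, Qi and Sun \cite{LHQS} gave a proof by Perron's method. They derive monotonicity and limit properties of bigons from the cotangent four-part formula. They then take the supremum of the set of subsolutions, which must be shown to be nonempty, closed under maxima and bounded, and prove uniqueness by comparing areas.

The purpose of this paper is to replace these arguments by one formula. In a bigon of angle $\theta$, let $d(\varphi)$ be the length of the chord that leaves a corner at angle $\varphi$ from one side. We show that the potential is
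\[
\Omega_\theta=-2\int_0^\theta\log\sin\frac{d(\varphi)}{2}\dif\varphi .
\]
In terms of the logarithms $K_1,K_2$ of the curvatures of the sides, the integrand is the maximum of two elementary convex functions, and it is at least $2\max\{0,K_1,K_2\}$. The first fact gives uniqueness. The second, combined with \eqref{eqn_condition}, gives existence in one line. No Hessian, degenerating sequence or coherent angle system is needed. The only tools from differential geometry are the cosine law and the Gauss--Bonnet formula.

The variational scheme, the variables $K_i$ and the gluing construction of \S\ref{sec_2} come from \cite{CdV,BS,Nie}; we prove what we use of them. Piecewise linear lower bounds for circle pattern functionals already appear in \cite{BS}, where they are combined with coherent angle systems. Integrals of maxima are familiar from semi-discrete optimal transport \cite{AHA}, and integrals of the logarithm of a radial function from Oliker's solution of Aleksandrov's problem \cite{Oliker}. The level set computation in \S\ref{sec_4} is the usual one for the Lov\'asz extension of a set function \cite{Lovasz}. As far as we know, the chord formula and the resulting proof are new.

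\section{Circle patterns and kites}\label{sec_2}

A \emph{disk} is an open ball of radius $r\in(0,\frac\pi2)$ about the apex of a spherical cone of any angle. Its boundary has geodesic curvature $\cot r$, and we use $K=\log\cot r\in\R$ as a parameter in place of $r$. A \emph{bigon} is an open set isometric to the intersection of two round disks in $\mathbb{S}^2$, of radii less than $\frac\pi2$, whose boundary circles cross. It has two sides and two corners, and its \emph{angle} is the interior angle at either corner.

\begin{definition}\label{def_pattern}
A \emph{circle pattern} on a closed surface $\Sigma$ with spherical conical metric is a local isometry from a finite disjoint union of disks to $\Sigma$. It is required to be at most two-to-one and to miss only finitely many points, and the image of one disk may not contain that of another.

The doubly covered points form disjoint bigons, which line the boundary circles as follows. Each bigon has two lifts to the disks, one with its first side on a boundary circle and one with its second. These sides divide the boundary circles into arcs, whose endpoints correspond to the missed points.
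\end{definition}

The second paragraph is the description of the overlaps through which $\sG_\cD$ is defined in \cite[\S2]{Nie}, where it is stated as a consequence of the first. Since the statement of Theorem \ref{thm_main} presupposes it, we count it as part of the definition.

A bigon $B\subset\mathbb{S}^2$ is determined up to isometry by its angle $\theta$ and the radii $r_1,r_2$ of the two disks, and all values occur. Indeed, the centers $o_1,o_2$ lie at distances $r_1,r_2$ from a corner $v$, in directions making the angle $\pi-\theta$. The reflection in the great circle $o_1o_2$ preserves both disks and takes $v$ to the other corner $w$.

The geodesic chord $vw$ cuts $B$ into two circular segments $B_1,B_2$, where $B_i$ is bounded by side $i$ (Figure \ref{figure_kite}). By the symmetry, $B_i$ has the same angle $\beta_i>0$ at both corners, and $\beta_1+\beta_2=\theta$. Let $\tau_i>0$ be the total geodesic curvature of side $i$. The Gauss--Bonnet formula for $B_i$ reads
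\begin{equation}\label{eqn_GB}
\tau_i=2\beta_i-\Area(B_i).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\filldraw[fill=gray!15,thick] (0,-1.2) arc (-30:30:2.4) arc (135:225:1.697);
\draw (-2.078,0) node[left]{$o_1$} -- node[below left]{$r_1$} (0,-1.2) node[below]{$v$}
 -- node[below right]{$r_2$} (1.2,0) node[right]{$o_2$} -- (0,1.2) node[above]{$w$} -- cycle;
\draw[dashed] (0,-1.2) -- (0,1.2);
\node at (0.16,0) {\footnotesize $B_1$};
\node at (-0.24,0) {\footnotesize $B_2$};
\end{tikzpicture}
\caption{A bigon and its kite (schematic).}
\label{figure_kite}
\end{figure}

We call the geodesic quadrilateral $o_1vo_2w$ the \emph{kite} of $B$.

\begin{lemma}\label{lemma_kite}
If $\theta\leq\frac\pi2$, the closed sectors of the two disks spanned by the sides of $B$ have the kite as their union and $\overline B$ as their intersection. Moreover, $\overline B$ meets the boundary of the kite only at $v$ and $w$.
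\end{lemma}

\begin{proof}
Since $\beta_i<\frac\pi2$, the $i$th sector consists of $\overline{B_i}$ and the isosceles triangle $\Delta_i=vo_iw$ on the other side of the chord, whose base angles are $\frac\pi2-\beta_i$. The first circle lies on one side of each of its tangent great circles and touches it only once. As $\beta_1\leq\frac\pi2-\beta_2$, it follows that $\overline{B_1}$ lies in $\Delta_2$ and meets its legs only at $v$ and $w$. The same holds with the indices exchanged, which proves the lemma.
\end{proof}

Now fix $S$, $\sG$ and $(\theta_e)$ as in Theorem \ref{thm_main}. Let $f(e^+)$ and $f(e^-)$ be the faces, possibly equal, on the two sides of an edge $e$.

\begin{proposition}\label{prop_radii}
For each $K\in\R^\sF$ there is, up to isotopy, exactly one pair $(\sigma,\cD)$ with weighted graph $\sG$ in which every $D_f$ has the radius $r_f$ given by $\log\cot r_f=K_f$.
\end{proposition}

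\begin{proof}
Join a point $p_f$ in each face $f$ to all the corners of $f$. These arcs cut $S$ into quadrilaterals, each having one edge $e$ as a diagonal. Give that quadrilateral the metric of the kite with angle $\theta_e$ and radii $r_{f(e^+)},r_{f(e^-)}$. All sides issuing from $p_f$ have length $r_f$, so the kites glue to a spherical conical metric, and the sectors at $p_f$ form a disk $D_f$ of radius $r_f$. By Lemma \ref{lemma_kite}, these open disks miss only the vertices of $\sG$ and overlap exactly in the bigons, one in each kite. In particular $p_f$ lies in no disk other than $D_f$. So we have a circle pattern with graph $\sG$.

Conversely, take any pattern with this graph and these radii, and cut its disks into the sectors spanned by the sides of the bigons. By Lemma \ref{lemma_kite}, the two sectors belonging to a bigon contain it and together form its kite. There are no other overlaps, so the surface is glued from the same kites in the same way as above. Matching the kites gives an isometry between the two patterns. Once both graphs have been isotoped onto $\sG$, this map can be taken to preserve each cell of $\sG$ with its orientation. It is then isotopic to the identity by Alexander's trick.
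\end{proof}

\section{A chord integral on the space of bigons}\label{sec_3}

Fix $\theta\in(0,\pi)$, and let $B$ be the bigon of angle $\theta$ with parameters $(K_1,K_2)\in\R^2$. Take geodesic polar coordinates $(t,\varphi)$ at the corner $v$, with side $1$ tangent to $\varphi=0$ and side $2$ tangent to $\varphi=\theta$. Then $o_1=(r_1,\frac\pi2)$. By the cosine law, a point $(t,\varphi)$ with $0<t<\pi$ lies in the first disk if and only if
\[
\cos r_1\cos t+\sin r_1\sin t\sin\varphi>\cos r_1,
\qquad\text{that is,}\qquad
\tan\tfrac t2<e^{-K_1}\sin\varphi .
\]
The second disk is described in the same way by $K_2$ and $\theta-\varphi$. Hence $B$ is the region $0<\varphi<\theta$, $0<t<d(\varphi)$, where
\begin{equation}\label{eqn_chord}
\cot\frac{d(\varphi)}2=\max\left\{\frac{e^{K_1}}{\sin\varphi},\ \frac{e^{K_2}}{\sin(\theta-\varphi)}\right\}.
\end{equation}
The two terms agree at $\varphi=\beta_1$, the direction of $w$. Since $\sin\varphi/\sin(\theta-\varphi)$ is strictly increasing, the first term is strictly larger for $\varphi<\beta_1$ and the second for $\varphi>\beta_1$.

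Put $h(x,\varphi):=\log\big(1+e^{2x}/\sin^2\varphi\big)$. Using $1/\sin^2=1+\cot^2$ and \eqref{eqn_chord}, we define
\begin{equation}\label{eqn_potential}
\begin{aligned}
\Omega_\theta(K_1,K_2)&:=-2\int_0^\theta\log\sin\frac{d(\varphi)}2\dif\varphi\\
&\phantom{:}=\int_0^\theta\max\big\{h(K_1,\varphi),\,h(K_2,\theta-\varphi)\big\}\dif\varphi .
\end{aligned}
\end{equation}
The integral converges, as the singularities at the endpoints are logarithmic.

\begin{lemma}\label{lemma_main}
The function $\Omega_\theta:\R^2\to\R$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item_bound} $\Omega_\theta(K_1,K_2)\geq2\theta\max\{0,K_1,K_2\}$.
\item\label{item_convex} It is strictly convex.
\item\label{item_gradient} It is differentiable, with $\pa\Omega_\theta/\pa K_i=\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item_bound} This follows from $h(x,\varphi)\geq2\max\{0,x\}$.

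\ref{item_convex} The derivative
\[
\frac{\pa h}{\pa x}=\frac{2}{1+e^{-2x}\sin^2\varphi}\in(0,2)
\]
is strictly increasing in $x$. So $h$ is strictly convex in $x$, and the integrand in \eqref{eqn_potential} is convex in $(K_1,K_2)$. Consider a line segment in $\R^2$ on which, say, $K_1$ is not constant. For all small $\varphi$ the integrand equals $h(K_1,\varphi)$ on the whole segment, and so is strictly convex there. Hence the integral is strictly convex on the segment.

\ref{item_gradient} The integrand is Lipschitz in $(K_1,K_2)$, uniformly in $\varphi$. Near a given point $(K_1,K_2)$, it equals $h(K_1,\varphi)$ if $\varphi<\beta_1$ and $h(K_2,\theta-\varphi)$ if $\varphi>\beta_1$. By dominated convergence, $\Omega_\theta$ is differentiable, and \eqref{eqn_chord} gives
\[
\frac{\pa\Omega_\theta}{\pa K_1}
=\int_0^{\beta_1}\frac{2\dif\varphi}{1+\tan^2(d(\varphi)/2)}
=\int_0^{\beta_1}\big(1+\cos d(\varphi)\big)\dif\varphi .
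\]
The area element is $\sin t\dif t\dif\varphi$, so $\Area(B_1)=\int_0^{\beta_1}(1-\cos d(\varphi))\dif\varphi$. The derivative is therefore $2\beta_1-\Area(B_1)$, which is $\tau_1$ by \eqref{eqn_GB}. The case of $K_2$ is symmetric.
\end{proof}

\begin{remark}
By \ref{item_gradient}, $\Omega_\theta$ agrees up to an additive constant with the primitive of $\tau_1\dif K_1+\tau_2\dif K_2$ used in \cite{Nie}.
\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec_4}

In any circle pattern, $T(\pa D_f)$ is the sum of the total curvatures of the bigon sides lying on $\pa D_f$. By \eqref{eqn_GB}, the two sides of the bigon of $e$ satisfy $\tau_1+\tau_2<2\theta_e$. Summing over $e\in\sE(\sF')$ and using $\tau_i>0$ gives \eqref{eqn_condition}. Thus \ref{item_a} implies \ref{item_b}.

For the remaining assertions, identify the pairs $(\sigma,\cD)$ with the points $K\in\R^\sF$ by Proposition \ref{prop_radii}, and set
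\[
\Omega(K):=\sum_{e\in\sE}\Omega_{\theta_e}\big(K_{f(e^+)},K_{f(e^-)}\big)-\sum_{f\in\sF}T_fK_f .
\]
Lemma \ref{lemma_main}\,\ref{item_gradient} gives $\pa\Omega/\pa K_f=T(\pa D_f)-T_f$, so the patterns in \ref{item_a} are exactly the critical points of $\Omega$. Since every face is incident with an edge, $\Omega$ is strictly convex by Lemma \ref{lemma_main}\,\ref{item_convex}. It therefore has at most one critical point, which proves uniqueness.

Finally, assume \ref{item_b}. The inequalities \eqref{eqn_condition} are strict and finite in number, so they still hold when each $T_f$ is replaced by $(1+\varepsilon)T_f$, for some $\varepsilon\in(0,1]$. Given $K\in\R^\sF$, apply them to the sets $\sF_s:=\{f\mid K_f>s\}$ and integrate over $s>0$. An edge $e$ belongs to $\sE(\sF_s)$ exactly when $s<\max\{K_{f(e^+)},K_{f(e^-)}\}$, so
\begin{align*}
\sum_{e\in\sE}2\theta_e\max\{0,K_{f(e^+)},K_{f(e^-)}\}
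&=\int_0^\infty\sum_{e\in\sE(\sF_s)}2\theta_e\dif s\\
&\geq(1+\varepsilon)\int_0^\infty\sum_{f\in\sF_s}T_f\dif s\\
&=(1+\varepsilon)\sum_{f\in\sF}T_f\max\{0,K_f\}.
\end{align*}
Together with Lemma \ref{lemma_main}\,\ref{item_bound} and the inequality $(1+\varepsilon)\max\{0,x\}-x\geq\varepsilon|x|$, this yields
\begin{equation}\label{eqn_coercive}
\Omega(K)\geq\varepsilon\sum_{f\in\sF}T_f|K_f| .
\end{equation}
Hence the continuous function $\Omega$ attains its minimum. The minimum point is critical, and this proves \ref{item_a}. \qed

\begin{remark}
The proof also bounds the radii of the solution. Since
\[
\Omega_\theta(0,0)=2\int_0^{\theta/2}h(0,\varphi)\dif\varphi
\leq2\int_0^{\pi/2}\log\frac{2}{\sin^2\varphi}\dif\varphi=3\pi\log2<7,
\]
and the minimum of $\Omega$ is at most $\Omega(0)$, inequality \eqref{eqn_coercive} gives
\[
\sum_{f\in\sF}T_f\,|\log\cot r_f|\leq\frac{7|\sE|}{\varepsilon}.
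\]
\end{remark}

\end{document}
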